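# Semisimple Quantum Cohomology Obstructs Liouville Fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the canonical circle bundle of a Fano manifold of dimension at least three with semisimple quantum cohomology has no Liouville filling, and indeed no symplectically aspherical one. The same holds for most prequantizations of Hermitian symmetric spaces up to an explicit degree. The proof frames the spheres in a capped filling by their intersection number with the divisor at infinity.

**Contents.** 1. Introduction · 2. Spheres in a capped filling · 3. The restriction homomorphism · 4. Obstructions to fillings · Appendix A. A formal Gamma integral

## 1. Introduction

### 1.1. Context

An ample line bundle $L$ on a projective manifold $D$ determines a *Boothby–Wang* contact manifold $Y(D,L)$, the unit circle bundle of $L^{-1}$. The disc bundle is a strong filling, but it contains $D$ and is never exact. Bowden, Crowley and Stipsicz asked which Boothby–Wang manifolds have Stein or exact fillings, [BCS14, Problem 6.6].

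Capping off a filling yields a closed manifold containing $D$ as a divisor. The problem is thus a symplectic form of the classical question of which varieties are ample divisors, [Som76, Fuj81]. Stein fillings obey the Lefschetz hyperplane theorem, which leads to the topological obstructions of [EKP06, BCS14, KO23, Oba24]. Liouville fillings need not obey it, and much less is known.

Zhou proved that $\mathbb{RP}^{2n-1}$ has no Liouville filling for $n\ge3$, and treated many other terminal quotient singularities, [Zho21, Zho24]; see also [GN22]. Rabinowitz Floer homology of Boothby–Wang manifolds is studied in [BKK24], and is used in [Zho26] to prove uniqueness results for fillings. As far as we know, in dimension at least five, all published obstructions to arbitrary Liouville fillings of these manifolds concern lens spaces.

### 1.2. Main results

A strong filling $(W,\omega)$ is *aspherical* if $\omega$ vanishes on $\pi_2(W)$. Liouville fillings are aspherical. We say that a Fano manifold has *semisimple quantum cohomology* if its even small quantum cohomology over $\mathbb C$, with all Novikov variables set to $1$, is a product of fields.

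**Theorem A** (§4.3). *Let $D$ be a Fano manifold of dimension $m\ge2$ with semisimple quantum cohomology. Let $L$ be ample with $c_1(D)=r\,c_1(L)$ and $r\ge1$. If $Y(D,L)$ has an aspherical filling, then $r$ is an integer greater than $1$, or $2r=m$.*

**Corollary 1.1.** *If $m\ge3$, the canonical circle bundle $Y(D,K_D^{-1})$ has no aspherical filling.*

This applies to all compact Hermitian symmetric spaces of dimension at least three, by [CMP10] and the Künneth formula. For $D=\mathbb P^1\times\mathbb P^2$ it gives a simply connected contact $7$-manifold with a Calabi–Yau strong filling and no Liouville filling.

*Remark 1.2.* Both alternatives in Theorem A occur. The ball fills $Y(\mathbb P^m,\mathcal O(1))$, and $T^*\mathbb{RP}^{m+1}$ fills $Y(Q^m,\mathcal O(2))$, where $Q^m$ is the quadric. Semisimplicity cannot be dropped, because a quartic threefold is a hyperplane section of a quartic fourfold.

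For homogeneous bases we can go past the canonical bundle.

**Theorem B** (§4.4). *Let $D$ be a rational homogeneous space of Picard rank one, dimension $m$ and index $i$, with semisimple quantum cohomology. If $i<k\le i+m-2$, then $Y(D,\mathcal O(k))$ has no aspherical filling.*

By the Kobayashi–Ochiai theorem, the two results combine as follows.

**Corollary 1.3.** *Let $D$ be an irreducible compact Hermitian symmetric space of dimension $m\ge3$ and index $i$, and let $1\le k\le i+m-2$. Then $Y(D,\mathcal O(k))$ has no aspherical filling, unless $k$ is a proper divisor of $i$, or $D$ is a quadric and $k=2$.*

For $\mathrm{Gr}(2,5)$, this excludes all degrees $2\le k\le9$. We do not decide the cases where $k$ is a proper divisor of $i$ or exceeds $i+m-2$. We also do not address the problem of [BCS14] for non-Fano bases.

Chanda and Hirschi observe in [CH25, §3.2.1] that, to frame genus zero curves, one needs no positive form on the target. An integer-valued degree suffices, provided it is positive on nonconstant components and additive under gluing. For a capped aspherical filling $X$, the intersection number with $D$ is such a degree, although it need not be proportional to area.

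We use this degree twice. It gives global Kuranishi charts in which the curves in $D$ are cut out by a tautological section. It also makes $QH(X)$ a formal deformation of $H^*(X)$ in one variable $q$. The result is a homomorphism from $QH(X)$ to a deformation of $QH(D)$. If the latter is semisimple, Poincaré duality forces $q$ to be divisible by the class of $D$, outside the two exceptional cases. Then $X$ behaves like a $\mathbb P^1$-bundle over $D$, and we show that this contradicts asphericity.

*Remark 1.4 (Technical remark).* Besides the axioms of Gromov–Witten theory, the main external input is the quantum Lefschetz theorem of Coates and Givental, stated as Theorem 3.3. Its symplectic version rests on [Coa03, Cai26]. Dividing $q$ by the divisor class is related to the Fourier transforms of [Iri23, PS23]. The element $\Gamma$ below is an analogue of the Floer–Gysin map of [BKK24].

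## 2. Spheres in a capped filling

### 2.1. Background

Throughout, $D$ is Fano of dimension $m\ge2$. We put $n=m+1$ and $\ell=c_1(L)$, and assume $c_1(D)=r\ell$ with $r>0$. Suppose that $W$ is an aspherical filling of $Y(D,L)$.

After attaching a piece of the symplectization, we glue a disc bundle of $L$ to $W$. This gives a closed symplectic $2n$-manifold $(X,\omega)$ and an embedding $\iota\colon D\to X$. The complement of $D$ retracts onto $W$. A neighbourhood $U$ of $D$ is a disc bundle in $L$ with a Kähler form. Fix a compatible $J$ extending the complex structure of $U$. Let $H$ be Poincaré dual to $D$, and call $A\cdot D$ the *degree* of $A\in H_2(X)$.

**Lemma 2.1.** *Every nonconstant $J$-holomorphic sphere has positive degree. The spheres of degree one represent finitely many classes.*

*Proof.* A sphere in $D$ has positive degree since $L$ is ample. Any other nonconstant sphere meets $D$, by asphericity, and meets it positively.

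Two spheres of degree one not contained in $D$ each meet $D$ once and transversely. Tubing them along a path in $D$ represents their difference by a sphere in $X\setminus D$, so their areas agree. Spheres of degree one in $D$ also have a fixed area. Now apply Gromov compactness. ∎

We write $H(Z)$ for the even complex cohomology of $Z$, and we halve all degrees. Set
$$K=\ker\big(H^2(X;\mathbb Q)\to H^2(D;\mathbb Q)\big),\qquad \kappa=c_1(X)-(r+1)H\in K .$$
Since $H\cup a=\iota_*\iota^*a$, every class that restricts to zero on $D$ is killed by $H$.

The class $[\omega]$ differs from a multiple of $H$ by some $\eta\in K\otimes\mathbb R$. Let $\Pi$ be the image of $H_2(X;\mathbb Z)$ in $K^*$. Let $R$ be the ring of series $\sum_{B\in\Pi}c_BQ^B$ with finitely many terms below each level of $\eta$. This is an integral domain, and it is $\mathbb C$ if $K=0$. Each $b\in K$ defines a derivation by $\partial_bQ^B=b(B)Q^B$.

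### 2.2. Quantum cohomology

We weight a curve of class $A$ in $X$ by $\mathsf N^A=q^{A\cdot D}Q^A$, and a curve in $D$ by $\mathsf N^A=x^{\ell(A)}$. The degrees are
$$\deg q=r+1,\qquad \deg x=r,\qquad \deg Q^B=\kappa(B),\qquad \deg z=1 .$$
Put $QH=H(X)\otimes R[[q]]$, and write $a_0$ for the reduction of $a\in QH$ modulo $q$. By Lemma 2.1, the quantum product reduces to the cup product modulo $q$.

For $Z=X$ or $D$ and a formal parameter $\sigma\in H(Z)$, let $*_\sigma$ be the big quantum product, and set
$$S_\sigma(a)=a+\sum_{(A,j)\ne(0,0)}\frac{\mathsf N^A}{j!}\,\mathrm{ev}_{0*}\Big(\frac{\mathrm{ev}_1^*a\,\prod_{l=2}^{j+1}\mathrm{ev}_l^*\sigma}{z-\psi_0}\Big).$$
Here we push forward from the virtual class of $\overline{\mathcal M}_{0,j+2}(Z,A)$. We say that a series *lies on the cone of $Z$* if it has the form
$$z+\theta(-z)+\sum_{A,j}\frac{\mathsf N^A}{j!}\,\mathrm{ev}_{0*}\Big(\frac{\prod_{l=1}^j\mathrm{ev}_l^*\theta(\psi_l)}{z-\psi_0}\Big),\tag{2.1}$$
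where $\theta$ is a formally small $H(Z)[z]$-valued series.

Virtual classes are defined by global Kuranishi charts, [AMS21, AMS24, HS24], and satisfy the usual axioms, [Hir23]. We use the following consequences, [Giv04].

- **(S1)** For constant $a,c\in H(Z)$, we have $z\partial_cS_\sigma(a)=S_\sigma(c*_\sigma a)$, where $\partial_c$ differentiates $\sigma$. In particular, $S_{\sigma+w\cdot1}=e^{w/z}S_\sigma$.
- **(S2)** For $p\in H^2(Z)$, the derivation $\mathsf N^A\mapsto p(A)\mathsf N^A$, denoted $\delta_p$, satisfies $(p+z\delta_p)\circ S_\sigma=S_\sigma\circ(p*_\sigma+z\delta_p)$.
- **(S3)** $\int_ZS_\sigma(a)(z)\,S_\sigma(a')(-z)=\int_Za\cup a'$.
- **(S4)** If a family $f$ lies on the cone, there is a family $\tau$ such that $f/z$ and all first derivatives of $f$ in the parameters belong to $S_\tau(H(Z)[z])$.

On $X$ we write $S=S_0$, $\nabla_H=zq\partial_q+H*$ and $\nabla_b=z\partial_b+b*$ for $b\in K$.

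### 2.3. Spheres of degree one

Define
$$t=\sum_{A\cdot D=1}\langle \mathrm{pt}\rangle_A\,Q^A=\sum_Bt_BQ^B .$$
By Lemma 2.1, this is a finite sum.

**Lemma 2.2.** *Suppose $t_B\ne0$. Then $\kappa(B)=1-r$, and every nonzero $b\in K$ satisfies $b(B)\ne0$ and $b^n\ne0$. In particular, $\dim K\le1$.*

*Proof.* The first claim is the dimension constraint $c_1=2$.

Let $T$ be the coefficient of $qQ^B$ in the operator $H*$. By the divisor axiom, the corresponding coefficient of $b*$ is $b(B)T$. As $H*$ and $b*$ commute, $T$ commutes with cup product by $b-b(B)H$. Moreover, $TH=t_B\cdot1$ and $b\cup H=0$. Applying $T$ to $H\cup(b-b(B)H)^j$ gives
$$t_B\,(b-b(B)H)^j=(-b(B))^j\,T(H^{j+1}).$$
For $j=1$, this shows that $b(B)=0$ implies $b=0$. For $j=n$, it gives $b^n=-(-b(B))^nH^n$, and $\int_XH^n=\int_D\ell^m>0$. ∎

## 3. The restriction homomorphism

We state the result of this section first and prove it in the following subsections. The symbol $[q^d]$ extracts a coefficient.

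**Theorem 3.1.** *There is an element $\tau\in H(D)\otimes xR[[x]]$ with the following properties. Put*
$$N=\big(H(D)\otimes R[[x]],*_\tau\big),\qquad \Gamma=\ell+x\partial_x\tau .$$

1. *There is a degree-preserving $R$-algebra homomorphism $\varphi\colon QH\to N$ with $\varphi(a)\equiv a_0|_D \pmod x$ and*
$$\varphi(H)=\Gamma,\qquad\varphi(q)=x\Gamma,\qquad\varphi(b)=\partial_b\tau\quad(b\in K).$$
2. *The element $\tau$ has degree one, and its coefficient of $x\cdot1$ is $t$.*
3. *There is a unit $\chi\in N$ such that, for all $d,j\ge0$ and $a\in QH$,*
$$[q^d]\int_XH^{*(d+1+j)}*a=[x^d]\int_D\Gamma^j\varphi(a)\chi^2 .$$

### 3.1. Framings

Let $\mathcal L\to X$ be the line bundle associated to $D$, with its section $s$. Over $U$, it is the pullback of $L$ and $s$ is the tautological section. Extend the pulled-back Hermitian metric to $X$. Off $D$, define a connection by
$$\nabla s=(d\log|s|^2)^{1,0}\,s .$$
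On $U$ this is the pulled-back Chern connection, so it extends over $D$. For each $J$-holomorphic map $u\colon C\to X$, the bundle $u^*\mathcal L$ is then holomorphic, with holomorphic section $u^*s$.

On $\overline{\mathcal M}=\overline{\mathcal M}_{0,j+1}(X,A)$, let $E$ have fibre $H^0(C,u^*\mathcal L)$. Let $E'$ be the kernel of evaluation at the marked point $0$. The next statement is the analogue of the functoriality theorem of [KKP03].

**Proposition 3.2.** *Both $E$ and $E'$ are vector bundles. For $\xi\in H^*(\overline{\mathcal M})$ and $\alpha\in H(D)$,*
$$\int_{[\overline{\mathcal M}]^{\rm vir}}\xi\,\mathrm{eu}(E')\,\mathrm{ev}_0^*\iota_*\alpha=\sum_{\iota_*A'=A}\int_{[\overline{\mathcal M}_{0,j+1}(D,A')]^{\rm vir}}\xi\,\mathrm{ev}_0^*\alpha .$$

*Proof.* The claim is clear for constant maps, so let $d=A\cdot D\ge1$. By Lemma 2.1, $u^*\mathcal L$ has positive degree on each nonconstant component, and degree zero on the others. In genus zero these degrees determine the bundle. It is globally generated and has no $H^1$. A basis of its sections, called a *framing*, defines a stable map $C\to\mathbb P^d$ without automorphisms.

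As in [CH25, §3.2.1], this is all that the chart construction requires of the line bundle. Framed curves solving a perturbed Cauchy–Riemann equation form the thickening $\mathcal T$ of a global Kuranishi chart with group $U(d+1)$, as in [AMS21, AMS24]. The proof there that charts are independent of the line bundle frames each curve by two bundles at once. It likewise uses only positivity of the degrees, so we obtain the usual virtual class. On $\mathcal T$, the framing identifies $E$ with the standard representation. Global generation shows that $E'$ is a subbundle.

Choose the perturbation space to be $V_D\oplus V'$. Over $U$, the elements of $V_D$ are horizontal lifts of perturbations achieving transversality for curves in $D$. For a curve in $U$, the vertical part of the linearized operator is the surjective operator $\bar\partial$ on $u^*\mathcal L$. Hence $V_D$ alone achieves transversality near the curves in $D$, and $V'$ can be removed there by destabilization.

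The perturbed equation now decouples. The projection $\bar u$ of $u$ solves the perturbed equation in $D$, and $u^*s$ is an arbitrary small holomorphic section of $\bar u^*L$. So, near the thickening $\mathcal T_D$ for $D$, the space $\mathcal T$ is a neighbourhood of the zero section in $E\to\mathcal T_D$, and $u^*s$ is the tautological section. The obstruction bundle and obstruction section restrict to those of the chart for $D$.

On $\overline{\mathcal M}$, the section $u^*s$ vanishes exactly at the curves in $D$. Its localized Euler class therefore cuts $[\overline{\mathcal M}]^{\rm vir}$ down to the virtual class for $D$. Finally, $u^*s$ maps to $\mathrm{ev}_0^*s$ under $E\to\mathrm{ev}_0^*\mathcal L$. As a class supported on $\mathrm{ev}_0^{-1}(D)$, its Euler class is thus $\mathrm{eu}(E')$ times the pullback of the Thom class of $D$. This gives the formula. ∎

### 3.2. Construction

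**Theorem 3.3** (Coates–Givental). *The series*
$$\sum_{d\ge0}q^d\prod_{l=1}^d(H+lz)\cdot[q^d]\,zS_\sigma(1)$$
*has the form (2.1) for $X$, with each virtual class capped with $\mathrm{eu}(E')$.*

This is the non-equivariant limit of [CG07, Theorem 2]. It is deduced there formally from the quantum Riemann–Roch theorem. The latter is proved for symplectic manifolds in [Coa03], and with global Kuranishi charts in [Cai26, Theorem 3.18].

For $a\in QH[z]$, define
$$I_\sigma(a)=\sum_{d\ge0}x^d\prod_{l=1}^d(\ell+lz)\cdot\big([q^d]S_\sigma(a)\big)\big|_D ,\qquad I=I_0,\qquad P=\ell+zx\partial_x .$$
The definition and (S2) give
$$I(\nabla_Ha)=P\,I(a),\qquad I(\nabla_ba)=z\partial_bI(a),\qquad I(qa)=P\big(x\,I(a)\big).\tag{3.1}$$

*Proof of Theorem 3.1(1) and (2).* By Theorem 3.3 and Proposition 3.2, the family $zI_\sigma(1)$ lies on the cone of $D$; compare [Coa14]. By (S1), its derivative in the direction $a\in H(X)$ is $I_\sigma(a)$. So (S4) yields $\tau(\sigma)$ and $H(D)[z]$-valued series $\Phi_\sigma(a)$ with
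$$I_\sigma(a)=S^D_{\tau(\sigma)}\big(\Phi_\sigma(a)\big).\tag{3.2}$$

Put $\tau=\tau(0)$ and $\Phi=\Phi_0$. Modulo $x$ we have $\tau\equiv0$ and $\Phi(a)\equiv a|_D$. Equation (3.2) determines $\tau$ and $\Phi$ order by order in $x$. Since $I$ preserves degrees, so does $\Phi$, and $\tau$ has degree one.

By (S1) and (S2),
$$P\circ S^D_\tau=S^D_\tau\circ(\Gamma*_\tau+zx\partial_x),\qquad z\partial_b\circ S^D_\tau=S^D_\tau\circ(\partial_b\tau*_\tau+z\partial_b).$$
With (3.1), this extends (3.2) at $\sigma=0$ to all $a\in QH[z]$. Define
$$\chi=\Phi(1)|_{z=0},\qquad \varphi(a)=\chi^{-1}\Phi(a)|_{z=0}.$$
Setting $z=0$ in the resulting equations for $\Phi$ gives $\varphi(H)=\Gamma$, $\varphi(b)=\partial_b\tau$ and $\varphi(qa)=x\Gamma\varphi(a)$.

For constant $a,c$, we have $z\partial_cI_\sigma(a)=I_\sigma(c*_\sigma a)$. Differentiating (3.2) therefore gives $\varphi(c*a)=\partial_c\tau(0)\,\varphi(a)$. Taking $a=1$ shows $\varphi(c)=\partial_c\tau(0)$, so $\varphi$ is multiplicative.

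Finally, $[q]S(1)=\tau_1z^{-2}+O(z^{-3})$, where $\tau_1=\sum_{A\cdot D=1}Q^A\mathrm{ev}_*[\overline{\mathcal M}_{0,1}(X,A)]^{\rm vir}$. Comparing the coefficients of $x$ in (3.2) for $a=1$ gives $[x]\tau=\tau_1|_D$. The degree zero component of $\tau_1$ is $t$. ∎

### 3.3. Traces

*Proof of Theorem 3.1(3).* Let $f(p)=p^j\prod_{l=0}^d(p-lz)$. For $0\le d_1\le d$,
$$f(H+d_1z)=(H+d_1z)^j\cdot H\cdot\prod_{l=1}^{d_1}(H+lz)\prod_{l=1}^{d-d_1}(H-lz).$$
The factor $H$ turns integrals over $X$ into integrals over $D$. Hence (S2) and (S3) for $X$ give
$$[q^d]\int_Xf(\nabla_H)a=[x^d]\int_D\big(P^jI(a)\big)(z)\cdot I(1)(-z).$$
By (3.2) and (S3) for $D$, the right side equals
$$[x^d]\int_D\big((\Gamma*_\tau+zx\partial_x)^j\Phi(a)\big)(z)\cup\Phi(1)(-z).$$
Both sides are now polynomial in $z$. Set $z=0$. ∎

## 4. Obstructions to fillings

From now on, $D$ has semisimple quantum cohomology. Let $F$ be the fraction field of $R$, and write $QH_F=H(X)\otimes F[[q]]$ and $N_F=H(D)\otimes F[[x]]$. Theorem 3.1 extends to these rings.

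### 4.1. Idempotents

Give $x$ *weight* $1$, and give a class in $H^{2j}(D)$ weight $j/r$. The small quantum product is homogeneous for this weight.

**Lemma 4.1.** *After adjoining a root of $x$, the algebra $N_F[x^{-1}]$ is a product of copies of the ground field. Its primitive idempotents are $\varepsilon_j=\bar\varepsilon_j+(\text{terms of weight}\ge1)$. Here $\bar\varepsilon_j$ are the primitive idempotents of the small quantum product, and they have weight zero.*

*Proof.* Multiples of the unit in $\tau$ do not affect $*_\tau$. Inserting a term $x^d\alpha$ of $\tau$ with $\deg\alpha\ge1$ raises the weight by $d+(\deg\alpha-1)/r\ge1$. So $*_\tau$ differs from the small product by terms that raise the weight by at least one. The $\bar\varepsilon_j$ now lift by Hensel's lemma. ∎

Let $\varepsilon\in N_F[x^{-1}]$ be the idempotent projecting onto $\ker\Gamma$. It may be zero. The homomorphism $\varepsilon\varphi$ kills $q$ and has reduced target, so it kills all classes of positive degree. Thus
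$$\varepsilon\varphi(a)=a^{\circ}\varepsilon,\tag{4.1}$$
where $a^\circ\in F$ is the $H^0$-component of $a_0$.

### 4.2. Dividing by the divisor

**Proposition 4.2.** *Suppose that $r$ is not an integer greater than $1$, and that $2r\ne m$. Then $\Gamma$ is invertible in $N_F[x^{-1}]$, the space $K$ is nonzero, and $\partial_bt\ne0$ for every nonzero $b\in K$.*

We need a way to produce elements of $QH_F$. Call a formal monomial $x^s\Gamma^l$, with $s\in\mathbb Z$ and $l\ge0$, *admissible* if $s\le l+1$. Given a finite combination $g$ of admissible monomials, define $\hat g\in QH_F[q^{-1}]$ by replacing $x^s\Gamma^l$ with $q^sH^{*(l+1-s)}$.

**Lemma 4.3.** *For all $a\in QH_F$,*
$$[q^0]\int_X\hat g*a=[x^0]\int_Dg\,\varphi(a)\chi^2 .\tag{4.2}$$
*If $\Gamma g\in N_F$, then $\hat g\in QH_F$ and $(1-\varepsilon)\varphi(\hat g)=\Gamma g$.*

*Proof.* For monomials with $s\le0$, equation (4.2) is Theorem 3.1(3). For $s>0$, both sides vanish.

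Suppose $\Gamma g\in N_F$. Then $(x\Gamma)^pg\in xN_F$ for $p\ge1$, so (4.2) vanishes on $q^pa$ for every $a\in H(X)$. By Poincaré duality, the lowest coefficient of $\hat g$ cannot occur at a negative power of $q$.

For large $p$, the element $q^p\hat g$ is a polynomial in $q$ and $H$. Hence $(x\Gamma)^p\varphi(\hat g)=(x\Gamma)^p\Gamma g$, which gives the last claim. ∎

Every element of the formal polynomial ring $F((x))[\Gamma]$ splits as $g+g'$. Here $g$ is a finite sum of admissible monomials, and $g'$ consists of the monomials with $s\ge l+2$. The image of $g'$ lies in $x^2N_F$.

*Proof of Proposition 4.2.* By Lemma 4.1, the minimal polynomial of $\Gamma$ over $F((x))$ is squarefree. It thus has the form
$$\Gamma^\delta\big(x^\nu\mu(x)+\Gamma f(\Gamma)\big),\qquad\delta\in\{0,1\},\quad\mu\in F[[x]]^\times .$$

**Step 1: If $\delta=1$, then $x^2\varepsilon\in N_F$, and its reduction modulo $x$ is a multiple of the point class.**

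In this case
$$x^2\mu\,\varepsilon=x^2\mu+x^{2-\nu}\Gamma f(\Gamma).$$
Split the right side as $g+g'$. Then $\Gamma g=-\Gamma g'$ and $\varepsilon g'=x^2\mu\varepsilon$. By Lemma 4.3, $u=\hat g$ lies in $QH_F$.

If $a\in H(X)$ has positive degree, then $g\varphi(a)=-g'\varphi(a)\in xN_F$ by (4.1). So (4.2) shows that $\int_Xu_0\cup a=0$. Therefore $u_0$ has top degree, and we can write $u=cH^{*n}+qu'$ with $c\in F$ and $u'\in QH_F$.

Applying $(1-\varepsilon)\varphi$ gives $-\Gamma g'=c\Gamma^n+x\Gamma\varphi(u')$. Hence the element
$$v=g'+c\Gamma^m+x\varphi(u')\in N_F$$
is killed by $\Gamma$. Using (4.1), we find
$$v=\varepsilon v=\big(x^2\mu+x(u')^\circ\big)\varepsilon .$$
If $(u')^\circ\ne0$, then $x\varepsilon\in N_F$. Otherwise $x^2\varepsilon=v/\mu\equiv c\,\ell^m/\mu(0)\pmod x$. The claim follows in both cases.

**Step 2: $\delta=0$.**

Suppose not. The weight zero part of $\varepsilon$ is a nonzero idempotent
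$$\bar\varepsilon=\sum_j\beta_jx^{-j/r},\qquad\beta_j\in H^{2j}(D).$$
By Step 1, $\beta_j=0$ unless $j\in\{0,r,2r\}$, and $\beta_{2r}$ is a multiple of the point class. Since $2r\ne m$, we get $\beta_{2r}=0$.

If $r$ is not an integer, there is no term $\beta_r$. If $r=1$, then $m\ge3$, and the lowest weight part of $\Gamma\varepsilon=0$ reads $(\ell+tx)*\bar\varepsilon=0$. Its coefficient of $x^{-1}$ is $\ell\cup\beta_1=0$, so $\beta_1=0$ by the hard Lefschetz theorem.

In either case $\bar\varepsilon=1$. Then $\varepsilon=1$ and $\Gamma=0$, contradicting $\Gamma\equiv\ell\pmod x$.

**Step 3: There is $y\in QH_F$ with $y_0|_D=0$ and $H*y=q$.**

Now $\varepsilon=0$ and $x\mu\Gamma^{-1}=-x^{1-\nu}f(\Gamma)$. Split the right side as $g+g'$. Then $\Gamma g=x\mu-\Gamma g'$. By Lemma 4.3, $\hat g\in QH_F$ and $\varphi(\hat g)\equiv\mu(0)x\pmod{x^2}$.

In particular $\hat g_0|_D=0$, so $H*\hat g=qy'$ for some $y'\in QH_F$. Since $\Gamma$ is invertible, $\varphi(y')=\varphi(\hat g)/x$. Thus $y'_0|_D=\mu(0)$, and $y'$ is a unit. Take $y=\hat g*(y')^{-1}$.

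**Step 4: Conclusion.**

Suppose $K=0$. Then $F=\mathbb C$, and we may replace $y$ by its homogeneous part of degree $r$. As $\deg q>r$, this is a nonzero class in $H^{2r}(X)$ restricting to zero on $D$. So $r$ is an integer, and $r\ne1$ because $K=0$. This contradicts the hypothesis.

Now let $b\in K$ be nonzero. Write $H*b=qa$. The divisor axiom gives $a^\circ=\partial_bt$. Multiplying by $y$ yields $b=y*a$, and hence $b=y_0\cup a_0$. Since $y_0$ has no $H^0$-component, $b$ is $\partial_bt$ times the $H^2$-component of $y_0$. So $\partial_bt\ne0$. ∎

### 4.3. The case $r\ge1$

*Proof of Theorem A.* Suppose that neither alternative holds. By Proposition 4.2 and Lemma 2.2, $K$ is spanned by a class $b$ with $\partial_bt\ne0$ and $b^n\ne0$.

There are no spheres of degree zero, so $b^{*n}=cH^{*n}+qa$ with $c\in\mathbb Q^\times$ and $a\in QH$ homogeneous. Applying $\varphi$ and dividing by $\Gamma$ gives
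$$\Gamma^{-1}\varphi(b)^n=c\,\Gamma^m+x\varphi(a).\tag{4.3}$$

Suppose $r>1$. We have $\Gamma=\ell+tx+(\text{terms of weight}>1)$. By Lemma 4.1, the eigenvalue of $\Gamma$ on $\varepsilon_j$ is
$$\lambda_jx^{1/r}+tx+(\text{higher powers of }x),\qquad\lambda_j\in\mathbb C .$$
As $t\ne0$, each eigenvalue has order at most one in $x$. So $\Gamma^{-1}$ has weight at least $-1$. Since $\varphi(b)\in xN$, the left side of (4.3) has weight at least $m$. But the right side contains the term $c\,\ell^m$, of weight $m/r<m$. This is a contradiction.

Suppose $r=1$. If $t_B\ne0$, then $\kappa(B)=0$, so $\kappa=0$ by Lemma 2.2. For degree reasons $\tau=tx$. Hence $N$ carries the small quantum product, $\Gamma=\ell+tx$ and $\varphi(b)=(\partial_bt)x$.

Integrate (4.3) over $D$. The last term contributes nothing, since $\varphi(a)$ has degree $m-1$. We obtain
$$(\partial_bt)^n\,\rho(t)=c\int_D\ell^m\ne0,\qquad\text{where }\ \rho(s)=\int_D(\ell+s)^{-1}\Big|_{x=1}.\tag{4.4}$$

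By semisimplicity, the rational function $\rho$ has only simple poles. It is nonzero, and it is $O(s^{-n})$ at infinity because quantum powers of $\ell$ below the $m$-th have zero integral. So $\rho$ has at least $n\ge3$ poles.

Since $\Pi\cong\mathbb Z$, the element $t$ is a nonconstant Laurent polynomial in one variable $Q$, and $\partial_b$ is a nonzero multiple of $Q\,d/dQ$. As a function on $\mathbb C^*$, such a polynomial omits at most one value. Choose a point at which $t$ equals a pole of $\rho$, with multiplicity $j\ge1$. There the left side of (4.4) has order $n(j-1)-j$, which must be zero. This gives $j=n/(n-1)$, which is not an integer for $n\ge3$. ∎

### 4.4. The case $r<1$

*Proof of Theorem B.* Here $m\ge3$ and $r=i/k<1$, so Proposition 4.2 applies. By Lemma 2.2, $\dim K=1$, and every $B$ with $t_B\ne0$ has $\kappa(B)=1-r\ne0$. Thus $t=t_BQ^B$ is a monomial.

Choose $b\in K$ with $b(B)=1$, and write $Q^A=Q^{b(A)}$. We use $w=tx$ and $Q$ as variables. They have degrees $1$ and $1-r$. Say that $Q^{-s}$ has *order* $s(1-r)$.

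By homogeneity, $\tau=w+\tau_+$, where $\tau_+$ has positive order, and $\Phi(1)-1$ also has positive order. The variable $x^k=t^{-k}w^k$, which records lines in $D$, has order $k-i$. For homogeneous $a$, the orders occurring in $\Phi(a)$ are bounded below, and each occurs in finitely many terms. By (S1), $e^{-w/z}I(a)$ is therefore a polynomial in $w$ in each order.

On such series, define $\mathsf G$ to be linear over $H(D)[z^{\pm1}]$ and the powers of $Q$, with
$$\mathsf G\big(w^de^{w/z}\big)=(-1)^d\prod_{l=0}^{d-1}(\ell+lz).\tag{4.5}$$
Since $P=\ell+zw\partial_w$ and $\partial_b=w\partial_w+Q\partial_Q$, a direct computation gives
$$\mathsf G\circ P=0,\qquad \mathsf G\circ z\partial_b=(zQ\partial_Q-\ell)\circ\mathsf G .$$

There are no spheres of degree zero, so $\nabla_b^n1=c\nabla_H^n1+qa$ for some $c\in\mathbb Q$ and some homogeneous $a\in QH[z]$. By (3.1),
$$(z\partial_b)^nI(1)=P\big(cP^{m}I(1)+xI(a)\big).$$
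Hence $(zQ\partial_Q-\ell)^n\,\mathsf G(I(1))=0$. For $s\ne0$, the element $sz+\ell$ is invertible. So all terms of positive order in $\mathsf G(I(1))$ vanish, and $\mathsf G(I(1))=1$.

From now on, work modulo terms of order greater than $k-i$. Let $\mathcal F$ be the variety of lines in $D$. It is smooth of dimension $i+m-3$, since $D$ is homogeneous. Let $\pi\colon\mathcal U\to\mathcal F$ be the universal line. Then
$$I(1)=e^{(w+\theta)/z}+x^ke^{w/z}J_1,\qquad J_1=\mathrm{ev}_*\Big(\frac1{z(z-\psi)}\Big),$$
where $\theta=\tau_++z\log\Phi(1)$ is polynomial in $z$ and has positive order. Applying $\mathsf G$ and taking logarithms gives
$$z\log\mathsf G\big(e^{(w+\theta)/z}\big)=-(-t)^{-k}\,zJ_1\prod_{l=0}^{k-1}(\ell+lz).$$
By Lemma A.1, the left side is polynomial in $z$. The negative powers of $z$ on the right must therefore vanish:
$$\mathrm{ev}_*\Big(\psi^j\prod_{l=0}^{k-1}(\ell+l\psi)\Big)=0\qquad\text{for all }j\ge0.\tag{4.6}$$

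Let $h=c_1(\mathcal O(1))$, so that $\ell=kh$. Let $\mathcal S^*=\pi_*\mathrm{ev}^*\mathcal O(1)$, and let $\varsigma=c_1(\mathcal S^*)$ be the Plücker class. Then $\pi^*\varsigma=\psi+2h$. The bundle
$$V=\pi_*(\mathrm{ev}^*L\otimes\omega_\pi)=\mathrm{Sym}^{k-2}\mathcal S^*\otimes\det\mathcal S^*$$
has rank $k-1$. It is ample, being a globally generated bundle twisted by an ample line bundle. Filtering $\pi^*V$ by the order of vanishing at the marked point gives $\pi^*c_{k-1}(V)=\prod_{l=1}^{k-1}(\ell+l\psi)$.

Pairing (4.6) with powers of $h$ now shows that
$$k\int_{\mathcal F}\varsigma^{\,j}\,c_{k-1}(V)=0,\qquad j=i+m-2-k\ge0 .$$
But the top Chern class of an ample bundle of rank at most $\dim\mathcal F$ has positive degree with respect to an ample class, [BG71]. This contradiction proves the theorem. ∎

## Appendix A. A formal Gamma integral

The functional (4.5) is a normalized formal version of $f\mapsto\int w^{\ell/z}f\,dw/w$. We prove the form of stationary phase used in §4.4. Let $\mathcal C$ be the ring generated over $H(D)[z]$ by the powers of $Q$ of nonnegative order, modulo those of order greater than $k-i$. The terms of positive order form a nilpotent ideal $\mathfrak m$.

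**Lemma A.1.** *If $\theta\in\mathfrak m[w]$, then $z\log\mathsf G\big(e^{(w+\theta)/z}\big)\in\mathcal C$.*

*Proof.* Put $\Psi(\lambda)=\mathsf G\big(e^{(w+\lambda\theta)/z}\big)$. For $g\in\mathcal C[\lambda][w]$,
$$P\big(g\,e^{(w+\lambda\theta)/z}\big)=(\mathcal Dg)\,e^{(w+\lambda\theta)/z},\qquad \mathcal D=\ell+w+\lambda\, w\,\theta'(w)+zw\partial_w .$$
Modulo $\mathfrak m$, the operator $\mathcal D$ sends $w^d$ to a monic polynomial of degree $d+1$. Since $\mathfrak m$ is nilpotent, we can write $\theta=\theta_0+\mathcal Dg$ with $\theta_0\in\mathcal C[\lambda]$.

From $\mathsf G\circ P=0$ we get $z\partial_\lambda\Psi=\theta_0\Psi$. As $\Psi(0)=1$, it follows that $z\log\Psi(1)=\int_0^1\theta_0\,d\lambda\in\mathcal C$. ∎
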